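\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{propo}{Proposition}[section]
\newtheorem{theorem}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{fact}[propo]{Fact}
\newtheorem{definition}[propo]{Definition}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Id}{\mathsf{I}}
\newcommand{\normal}{\mathsf{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\epsilon}
\newcommand{\rms}[1]{\|#1\|_{L^2}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}

\title{Sharp bounds on the minimax risk of truncated series estimators\\
for symmetric polytopes and convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how far the best truncated series estimator can be from
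minimax on a symmetric polytope in $\reals^n$ cut out by $m$ pairs of
hyperplanes. For all $m\ge n$, the worst ratio of the two risks has order
$\min\{\ln(m-n+2),\sqrt{n/\ln(en)}\}$. When the first term grows and is
negligible against the second, the ratio is $(2+o(1))\ln(m-n)$. This closes
the gap between the bounds $\Omega(\sqrt{\log m/\log\log m})$ and
$2\cdot10^8\ln m$ of Javanmard and Zhang. We also find the order of the
worst ratio over the bodies $\{x:\|Ax\|_p\le1\}$ for all $p$, $m$ and $n$.
For symmetric convex bodies with type-2 constant at most $T$, we show that
it is $(1+o(1))T^2$, which proves a conjecture of Neykov. The main
ingredient is a rate--distortion lower bound on the minimax risk which can
be applied to any linear image of the body.
\end{abstract}

\section{Introduction}

We consider the estimation of a vector in a known set $X\subset\reals^n$
from one observation in white Gaussian noise. A truncated series estimator
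outputs the orthogonal projection of the observation onto a fixed subspace.
Let $\beta(X)$ be the largest ratio, over all noise levels, between the risk
of the best such estimator and the minimax risk. The ratio is bounded for
ellipsoids and, more generally, for orthosymmetric quadratically convex
sets~\cite{pinsker,dlm}. It is polynomially large for the $\ell_1$
ball~\cite{dj}.

Javanmard and Zhang~\cite{jz} proved that $\beta(X)\le2\cdot10^8\ln m$ for
polytopes $X=\{x:\|Ax\|_\infty\le1\}$ with $A\in\reals^{m\times n}$. Their
lower bound, which comes from the $\ell_1$ ball, is
$\Omega(\sqrt{\log m/\log\log m})$. They asked for the correct bound, both
for polytopes and for the bodies $\{x:\|Ax\|_p\le1\}$ with $p\ge2$. We
answer both questions. For every $2\le p\le\infty$ and $m\ge n$, the worst
value of $\beta(X)$ over the bounded sets of this form is, up to absolute
constants,
\[
\min\Big\{\,p,\ \ln(m-n+2),\ \sqrt{n/\ln(en)}\,\Big\}.
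\]
We obtain the leading constant whenever this minimum tends to infinity and
is negligible against the third term. In particular, the best constant in
place of $2\cdot10^8$ is $2+o(1)$. We also determine the order for $0<p<2$.

Only the number $m-n$ of constraints in excess of the dimension enters the
bound. This matters in the application that motivated~\cite{jz}.

\smallskip
\noindent{\bf Example.} The values of an $L$-Lipschitz function at points
$t_1<\dots<t_n$ range over
\[
X=\{x\in\reals^n:\ |x_{i+1}-x_i|\le L(t_{i+1}-t_i),\ 1\le i<n\}.
\]
For arbitrary sample points, \cite{jz} gives $\beta(X)=O(\log n)$. The
constraints are linearly independent, so our result gives $\beta(X)=O(1)$.
The same holds on any weighted tree (Section~\ref{sec:lip}).
\smallskip

The upper bounds are proved in three steps. First, maximizing a determinant
produces a good projection, together with a covariance matrix $Q$ that
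witnesses its risk (Theorem~\ref{thm:dual}). Second, we turn $Q$ into a
random point of $X$. This is either a clipped Gaussian vector or a sparse
signed sum of points of $X$. Third, we show that $X$ is hard to estimate.
The obstacle in the last step is that we understand the random point only
after a linear map has shrunk its long directions. In the actual experiment
those directions may reveal the point completely. We hide them by adding a
small independent perturbation whose law nearly achieves the capacity of a
Gaussian channel. The information that still gets through is bounded in
terms of the minimax risk itself (Theorem~\ref{thm:lower}). The matching
examples come from random sign matrices.

\subsection{Related work}

Apart from~\cite{jz}, the closest results are those of Juditsky and
Nemirovski and of Neykov. Juditsky and Nemirovski~\cite{jn1,jn2} showed that
efficiently computable linear estimators are minimax up to logarithmic
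factors on ellitopes, even with indirect observations. Ellitopes include the
sets $\{\|Ax\|_p\le1\}$ for $p\ge2$, so bounds of logarithmic type for these
sets are due to them. Conjecture~7.1 of~\cite{jz} asks for the bound
$C(p)\log m$. Our bound $O(p)$ does not depend on $m$.

Neykov~\cite{ney1} characterized the minimax rate of a bounded convex set by
its local entropy. In~\cite[Section~2]{ney2} he outlined, by way of Carl's
inequality, a bound for truncated series estimators with ratio of order
$T^2+\log(\operatorname{diam}(X)/\sqrt R)$. Here $T$ is the type-2 constant
and $R$ is the minimax risk. He conjectured that a polynomial in $T$
suffices. Theorem~\ref{thm:general} proves this with the optimal dependence
on $T$. Zhang~\cite{zhang} used restricted invertibility~\cite{bt} to bound
the minimax risk from below by Kolmogorov widths. His argument gives
$\beta(X)=O(\sqrt n)$ for symmetric convex bodies. Section~\ref{sec:sparse}
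starts in the same way and gains the factor $\sqrt{\log n}$ needed to match
the $\ell_1$ ball. The lower bound for $p<2$ is the known behavior of
$\ell_p$ balls~\cite{dj}.

Several other ideas are borrowed. Gaussian priors with an optimized
covariance are used in~\cite{pinsker,jn1}. The optimality condition for the
determinant is that of Kiefer and Wolfowitz~\cite{kw}. Gaussian clipping is
familiar from proofs of Grothendieck's inequality, and a factor $2\ln m$
occurs in the semidefinite relaxation of~\cite{nrt}. Rate--distortion bounds
on Bayes risks are standard; see~\cite{xr} and its references. The shape of
polytopes generated by random sign vectors was described
in~\cite{gh,lprt}, and that description suggested our examples.

\section{Preliminaries}

\subsection{Notations and definitions}

We write $\|\cdot\|$ for the Euclidean norm and the operator norm, and
$e_1,\dots,e_n$ for the standard basis. For a random vector, put
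$\rms{W}=(\E\|W\|^2)^{1/2}$. The letters $c,C$ denote positive absolute
constants which may change from line to line. A subscript indicates
dependence on a parameter.

A \emph{body} is a compact set $X=-X\subset\reals^n$ with nonempty interior.
For $0<\nu\le1$, it is \emph{$\nu$-convex} if $aX+bX\subseteq X$ whenever
$a,b\ge0$ and $a^\nu+b^\nu\le1$. Thus $1$-convex means convex. The gauge of
such a body is denoted by $\|\cdot\|_X$. For $m\ge n\ge1$ and
$0<p\le\infty$, let
\[
\F_p^{m,n}=\big\{\{x\in\reals^n:\|Ax\|_p\le1\}\ :\
A\in\reals^{m\times n}\text{ of rank }n\big\}.
\]
The rank condition says that the set is bounded, as is assumed
in~\cite{jz}. These bodies are $\min\{p,1\}$-convex. Section~\ref{sec:lip}
treats unbounded sets.

The (Gaussian) \emph{type-2 constant} $T_2(X)$ of a convex body is the least
$T$ such that
\[
\E\Big\|\sum_ig_ix_i\Big\|_X^2\le T^2\sum_i\|x_i\|_X^2
\]
for all finite sequences $(x_i)$, where the $g_i$ are independent standard
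normal variables. It is at least $1$. Conditioning on the $|g_i|$ shows that
it is at most the Rademacher type-2 constant used in~\cite{ney2}.

\subsection{Minimax risk}

The observation is $y=x+w$, with $x\in X$ and $w\sim\normal(0,\sigma^2\Id)$.
The minimax risk is
\[
R(X,\sigma)=\inf_M\sup_{x\in X}\E\|M(y)-x\|^2,
\]
where $M$ ranges over measurable maps. Restricting $M$ to linear maps defines
$R_L(X,\sigma)$, and restricting it to orthogonal projections defines
$R_T(X,\sigma)$. We omit the arguments when they are clear. We have
$R\le R_L\le R_T$. A projection $P$ of rank $k$ has risk
$k\sigma^2+\sup_{x\in X}\|x-Px\|^2$. Following~\cite{jz}, set
\[
\beta(X)=\sup_{\sigma>0}\frac{R_T(X,\sigma)}{R(X,\sigma)},\qquad
\beta_p^{m,n}=\sup_{X\in\F_p^{m,n}}\beta(X).
\]

The Bayes risk of any prior on $X$ is at most $R$. In particular, testing
$v$ against $-v$ gives
\begin{equation}\label{eq:twopoint}
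R(X,\sigma)\ge\|v\|^2\,\prob\{\normal(0,1)>\|v\|/\sigma\}
\qquad\text{for }v\in X.
\end{equation}
Hence $R>0$ for every body.

\subsection{Tools from information theory and convex geometry}

Mutual information $I(\cdot\,;\cdot)$ is measured in nats. We use its basic
properties~\cite{ct} and the following three results.

\begin{fact}[Guo, Shamai and Verd\'u~\cite{gsv}]\label{fact:immse}
Let $Z$ be a bounded random vector, independent of
$w\sim\normal(0,\sigma^2\Id)$. For $t>0$,
\[
\frac{d}{dt}I(Z;tZ+w)=\frac1{t\sigma^2}\,\E\big\|tZ-\E[tZ\mid tZ+w]\big\|^2 .
\]
\end{fact}

\begin{fact}[John~\cite{john}]\label{fact:john}
Let $K$ be a symmetric convex body in a space of dimension $r$. There are
finitely many $u_j\in K$ and $c_j\ge0$ with $\sum_jc_j=r$ such that
$\max_{u\in K}\phi(u)^2\le\sum_jc_j\phi(u_j)^2$ for every linear functional
$\phi$.
\end{fact}

This is the decomposition of the identity at the contact points of $K$ with
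its smallest enclosing ellipsoid.

\begin{fact}[Restricted invertibility~\cite{bt,ss}]\label{fact:ri}
Let $B$ be a matrix with unit columns $b_1,\dots,b_l$. There is a set $J$ of
at least $\lfloor l/(4\|B\|^2)\rfloor$ indices such that
$\|\sum_{j\in J}\alpha_jb_j\|\ge\frac12\|\alpha\|$ for all
$\alpha\in\reals^J$.
\end{fact}

These constants are given by~\cite[Theorem~2]{ss} with $\ve=1/2$ and
$L=(B^TB)^{1/2}$.

\section{Main results}

Throughout the paper,
\[
N=\frac{n}{\ln(en)},\qquad q=\min\{p,\ 2\ln(m-n+2)\},
\]
and $1/p=0$ when $p=\infty$. Note that $N\ge1$ and that $N$ increases with
$n$.

\begin{theorem}\label{thm:main}
Let $m\ge n\ge1$.
\begin{enumerate}
\item[(a)] For $2\le p\le\infty$,
\[
c\min\{q,\sqrt N\}\le\beta_p^{m,n}\le C\min\{q,\sqrt N\}.
\]
\item[(b)] Along any sequence of triples $(p,m,n)$ with $q\to\infty$ and
$q=o(\sqrt N)$,
\[
\beta_p^{m,n}=(1+o(1))\,q\,e^{-q/p}.
\]
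The upper bound requires only $q\to\infty$.
\item[(c)] For $0<p\le2$, we have
$\frac16N^{1-p/2}\le\beta_p^{m,n}\le C_pN^{1-p/2}$. For $1\le p\le2$ the
constant $C_p$ can be taken absolute.
\end{enumerate}
The same statements hold if $R_T$ is replaced by $R_L$ in the definition of
$\beta$.
\end{theorem}

In particular, $\max_{n\le m}\beta_\infty^{m,n}=(2+o(1))\ln m$ as
$m\to\infty$, and $\sup_{m,n}\beta_p^{m,n}=(1+o(1))p/e$ as $p\to\infty$. The
upper bound of~\cite{jz} has the right order at $m=2n$, and their lower bound
has the right order at $m=2^n$. For $p\ge2$ we get $\beta_p^{n,n}=O(1)$,
where~\cite{jz} had $O(\sqrt{n\log n})$. For arbitrary convex bodies we have
the following.

\begin{theorem}\label{thm:general}
Every symmetric convex body $X\subset\reals^n$ satisfies
\[
\beta(X)\le C\min\{T_2(X)^2,\ \sqrt N\}.
\]
As $T\to\infty$, the supremum of $\beta(X)$ over such bodies of any dimension
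with $T_2(X)\le T$ is $(1+o(1))T^2$.
\end{theorem}

All the upper bounds rest on the next two theorems. The first says that if
$R$ is small, then any random vector close to a linear image of $X$ can be
described accurately with little information.

\begin{theorem}\label{thm:lower}
Let $X\subset\reals^n$ be a $\nu$-convex body, let $L:\reals^n\to\reals^d$ be
linear, and let $0<\delta<1$. Suppose that the random vectors $U\in X$ and
$W\in\reals^d$ satisfy $\rms{W-LU}\le\delta\rms{W}<\infty$. Then for every
$\sigma>0$ there is a random vector $\widehat W$, jointly distributed with
$W$, such that
\[
I(W;\widehat W)\le\frac2\nu\ln\Big(\frac1{\nu\delta}\Big)
\frac{R(X,\sigma)}{\sigma^2},
\qquad
\rms{W-\widehat W}\le\|L\|\sqrt{R(X,\sigma)}+5\delta\rms{W}.
\]
\end{theorem}

The second constructs the projection. A \emph{relaxation} of $X$ is a compact
convex set $\Q$ of positive semidefinite matrices which contains $xx^T$ for
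every $x\in X$. The smallest one is $\Q_X=\conv\{xx^T:x\in X\}$.

\begin{theorem}\label{thm:dual}
Let $\Q$ be a relaxation of $X$, let $s>0$, and put $\theta=\sigma^2/s^2$.
Let $Q$ maximize $\ln\det(\Id+Q/\theta)$ over $\Q$. Set
$S=(\Id+Q/\theta)^{-1/2}$ and $\Phi=\tr(SQS)$. Then
\begin{enumerate}
\item[(a)] $\|S\|\le1$ and $\|SQS\|<\theta$;
\item[(b)] $\tr(SQ'S)\le\Phi$ for every $Q'\in\Q$;
\item[(c)] $R_T(X,\sigma)\le(1+s)^2\Phi$.
\end{enumerate}
\end{theorem}

The lower bounds for $p\ge2$ follow from one construction.

\begin{theorem}\label{thm:example}
For every $0<\ve<1/5$ there is $D=D(\ve)\ge1$ with the following property. If
$2\le p\le\infty$ and $D\le v\le\min\{q,\sqrt N/D\}$, then for some
$X\in\F_p^{m,n}$ and $\sigma>0$,
\[
R_L(X,\sigma)\ge(1-5\ve)\,v\,e^{-v/p}\,R(X,\sigma).
\]
\end{theorem}

We prove these three theorems in Sections~\ref{sec:lower}--\ref{sec:example}.
Theorems~\ref{thm:main} and~\ref{thm:general} are deduced in
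Section~\ref{sec:main}.

\section{Lower bounding the minimax risk}\label{sec:lower}

By Fact~\ref{fact:immse}, shrinking a set of channel inputs inside $X$ by a
constant factor lowers its capacity by only $O(R/\sigma^2)$. A small
perturbation can therefore use up almost all of the capacity, and little is
left for $U$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $\rho=\rms{W}$, $a=1-\delta$ and $b=(\nu\delta)^{1/\nu}$. Then
$b\le\delta$. Also $a^\nu+b^\nu\le1$, because
$(1-\delta)^\nu\le1-\nu\delta$.

Let $\mathcal C$ be the class of random vectors $Z$ with values in $X$ and
$\rms{LZ}\le2\rho$. It contains $U$. For $0<t\le1$ define
\[
f(t)=\sup_{Z\in\mathcal C}I(Z;tZ+w),
\]
where $w\sim\normal(0,\sigma^2\Id)$ is independent of $Z$. This is finite
since $X$ is bounded. For $Z\in\mathcal C$ and $t\le1$, the law of $tZ$ is a
prior on $X$, so its Bayes risk is at most $R$. By Fact~\ref{fact:immse}, the
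derivative of $I(Z;tZ+w)$ is at most $R/(t\sigma^2)$. Integrating over
$[b,1]$ and taking the supremum over $Z$ gives
\begin{equation}\label{eq:capacity}
f(1)\le f(b)+\Delta,\qquad \Delta=\frac{R}{\sigma^2}\ln\frac1b>0 .
\end{equation}

Choose $Z\in\mathcal C$ with $I(Z;bZ+w)\ge f(b)-\Delta$, and take $Z$, $w$ and
$(U,W)$ to be independent. Let
\[
Z'=aU+bZ,\qquad y=Z'+w,\qquad \widehat W=L\,\E[Z'\mid y].
\]
By $\nu$-convexity, $Z'\in X$. Moreover $\rms{LZ'}\le2(a+b)\rho\le2\rho$, so
$Z'\in\mathcal C$. The chain rule and~\eqref{eq:capacity} give
\[
I(U;y)=I(U,Z;y)-I(Z;y\mid U)=I(Z';y)-I(Z;bZ+w)\le f(1)-f(b)+\Delta\le2\Delta .
\]
Since $W\to U\to y\to\widehat W$ is a Markov chain,
$I(W;\widehat W)\le2\Delta$. This is the first claim.

For the second claim, add the three inequalities
\[
\rms{\widehat W-LZ'}\le\|L\|\sqrt R,\qquad
\rms{LZ'-LU}\le2(\delta+b)\rho\le4\delta\rho,\qquad
\rms{LU-W}\le\delta\rho .
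\]
The first of them holds because the law of $Z'$ is a prior on $X$.
\end{proof}

We will apply the theorem to two kinds of vectors $W$. Both need a lot of
information to be described accurately.

\begin{lemma}\label{lem:rd}
Let $\widehat W$ be any random vector jointly distributed with $W$.
\begin{enumerate}
\item[(a)] If $W\sim\normal(0,\Sigma)$, then
$\tr\Sigma\le\E\|W-\widehat W\|^2+2\|\Sigma\|\,I(W;\widehat W)$.
\item[(b)] Let $W\in\{-1,0,1\}^k$ have independent symmetric coordinates with
$\prob\{W_i\ne0\}=\ell/k$, where $0<\ell\le k/8$. If
$\E\|W-\widehat W\|^2\le\ell/16$, then
$I(W;\widehat W)\ge\frac13\ell\ln(k/\ell)$.
\end{enumerate}
\end{lemma}

These standard estimates are proved in Appendix~\ref{app:rd}.

\section{A duality relationship for truncated series estimators}
\label{sec:dual}

The projection is read off from the spectrum of $Q$. The optimality of $Q$
controls its bias on all of $X$.

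\begin{proof}[Proof of Theorem~\ref{thm:dual}]
An eigenvalue $\mu\ge0$ of $Q$ corresponds to the eigenvalue
$1/(1+\mu/\theta)\le1$ of $S^2$ and to the eigenvalue
$\mu/(1+\mu/\theta)<\theta$ of $SQS$. This gives (a).

The derivative of the objective at $Q$ in the direction $Q'-Q$ is
$\theta^{-1}\tr(S^2(Q'-Q))$. It is nonpositive because $\Q$ is convex. This
gives (b), and in particular $\|Sx\|^2\le\Phi$ for all $x\in X$.

Let $P$ project onto the span of the eigenvectors of $Q$ with $\mu>s\theta$,
and let $k$ be its rank. Then $\Id-P\preceq(1+s)S^2$, so
$\|x-Px\|^2\le(1+s)\Phi$ on $X$. Each of the $k$ selected eigenvalues
contributes at least $s\theta/(1+s)=\sigma^2/(s(1+s))$ to $\Phi$. Hence
$k\sigma^2\le s(1+s)\Phi$. Adding the two bounds gives (c).
\end{proof}

\section{Bodies on which linear estimators are suboptimal}\label{sec:example}

A body is hard for linear estimators as soon as it contains many basis
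vectors. It is easy for soft thresholding if its points have little mass on
small coordinates. The following classical comparison~\cite{dlm,dj} is proved
in Appendix~\ref{app:threshold}.

\begin{lemma}\label{lem:threshold}
Suppose that $X\subset\reals^n$ contains $e_1,\dots,e_d$. Let $K\ge1$,
$\sigma^2=K/d$ and $\tau^2=2K\ln(ed)/d$. Then
\[
R_L(X,\sigma)\ge\frac K{K+1},\qquad
R(X,\sigma)\le\frac Kd+\sup_{x\in X}
\Big(\sum_{i\le d}\min\{x_i^2,\tau^2\}+\sum_{i>d}x_i^2\Big).
\]
\end{lemma}

If $\xi$ is a sign vector, the constraint $|\xi\cdot x|\le1$ keeps all the
basis vectors. We show that a few random constraints of this kind remove every
point that is bad for thresholding. The constant is governed by Kolmogorov's
lower exponential inequality, whose proof is recalled in
Appendix~\ref{app:kolm}.

\begin{lemma}\label{lem:kolm}
For every $0<\ve<1$ there is $\ve_0>0$ with the following property. Let $\xi$
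be uniform on $\{-1,1\}^d$ and let $0\ne b\in\reals^d$. If $u\ge1/\ve_0$ and
$u\|b\|_\infty\le\ve_0\|b\|$, then
$\prob\{\xi\cdot b>u\|b\|\}\ge e^{-(1+\ve)u^2/2}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Set
\[
K=\frac1\ve,\qquad d=\min\{n,\lceil v^3\rceil\},\qquad
u=\sqrt{\frac v{1+2\ve}},\qquad m_0=\lfloor e^{v/2}\rfloor-2,
\]
and take $\sigma,\tau$ as in Lemma~\ref{lem:threshold}. Since $v\le q$, we have
$m_0\le m-n$. Since $n\ge N\ge v^2$, we have $v^2\le d\le v^3+1$. If $d=n$,
then $v^2\tau^2=2Kv^2/N\le2K/D^2$. Otherwise $v^2\tau^2\le2K\ln(ev^3)/v$. So,
if $D$ is large enough in terms of $\ve$,
\begin{equation}\label{eq:params}
u\ge\frac1{\ve_0},\quad u^2\tau\le\ve_0,\quad
\frac1n\le\frac Kd\le\frac\ve v,\quad
m_0\ge\tfrac12e^{v/2},\quad \tfrac14e^{\ve u^2/2}>2d^2 .
\end{equation}

Call $z\in\reals^d$ \emph{heavy} if $\sum_i\min\{z_i^2,\tau^2\}>1/u^2$. We
claim that every heavy $z$ satisfies
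\begin{equation}\label{eq:heavy}
\prob\{\xi\cdot z>1\}\ge\pi_0:=\tfrac12e^{-(1+\ve)u^2/2}.
\end{equation}
By symmetry we may assume $z_i\ge0$ for all $i$. Put $b_i=\min\{z_i,\tau\}$.
Then $u\|b\|>1$ and $u\|b\|_\infty\le u\tau\le\ve_0/u\le\ve_0\|b\|$. By
Lemma~\ref{lem:kolm}, the event $\{\xi\cdot b>1\}$ has probability at least
$2\pi_0$. The event $\{\xi\cdot(z-b)\ge0\}$ has probability at least $1/2$.
Both events are increasing in $\xi$, so they are positively correlated by
Harris's inequality~\cite{harris}. This proves~\eqref{eq:heavy}.

Next we count the sets $\{\xi\in\{-1,1\}^d:\xi\cdot z>1\}$ as $z$ varies.
Shrinking $z$ slightly does not change the set, and it moves $z$ off the $2^d$
hyperplanes $\xi\cdot z=1$. These hyperplanes cut $\reals^d$ into at most
$(2^d+1)^d\le e^{2d^2}$ regions, so there are at most $e^{2d^2}$ sets.

Let $B$ be an $m_0\times d$ matrix of independent uniform signs.
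By~\eqref{eq:heavy}, the probability that some heavy $z$ has
$\|Bz\|_\infty\le1$ is at most $e^{2d^2-m_0\pi_0}$. This is less than $1$,
because $m_0\pi_0\ge\frac14e^{\ve u^2/2}>2d^2$. Fix $B$ such that
$\|Bz\|_\infty>1$ for all heavy $z$.

Write $x=(x',x'')\in\reals^d\times\reals^{n-d}$ and let
$a=(m_0+1)^{-1/p}\le1$. Define $A\in\reals^{m\times n}$ by
\[
Ax=(aBx',\ ax',\ nx'',\ 0)\in
\reals^{m_0}\times\reals^d\times\reals^{n-d}\times\reals^{m-n-m_0}.
\]
The body $X=\{x:\|Ax\|_p\le1\}$ belongs to $\F_p^{m,n}$ and contains
$e_1,\dots,e_d$. Let $x\in X$. Then $\|x''\|^2\le1/n$. Also $ax'$ is not
heavy, so
\[
\sum_{i\le d}\min\{x_i^2,\tau^2\}
\le a^{-2}\sum_{i\le d}\min\{a^2x_i^2,\tau^2\}
\le\frac1{a^2u^2}\le(1+2\ve)\frac{e^{v/p}}v .
\]
Lemma~\ref{lem:threshold} and~\eqref{eq:params} now give $R_L\ge1/(1+\ve)$ and
$R\le(1+4\ve)e^{v/p}/v$. The theorem follows.
\end{proof}

\section{Main theorem}\label{sec:main}

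It remains to turn the matrix $Q$ of Theorem~\ref{thm:dual} into a random
point to which Theorem~\ref{thm:lower} applies. Gaussian vectors give the
bounds in terms of $q$ and $T_2$. Sparse vectors give the bounds in terms of
$N$.

\subsection{Gaussian vectors}\label{sec:gauss}

\begin{definition}
A relaxation $\Q$ of $X$ has a \emph{$(\lambda,\delta)$-rounding} if for every
$Q\in\Q$ there are jointly distributed random vectors $G\sim\normal(0,Q)$ and
$U\in X$, and a matrix $Q'\in\Q$, such that
\[
\E\big[(G-\lambda U)(G-\lambda U)^T\big]\preceq\delta^2Q'.
\]
\end{definition}

The vector $G/\lambda$ is not required to lie in $X$ with good probability.
This is what will allow us to replace $m$ by $m-n$.

\begin{propo}\label{pro:gauss}
Let $X$ be a symmetric convex body and let $0<\delta\le1/10$. If some
relaxation of $X$ has a $(\lambda,\delta)$-rounding, then
$\sqrt{\beta(X)}\le(1+12\delta)\lambda+C_\delta$.
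\end{propo}

\begin{proof}
Fix $\sigma$ and apply Theorem~\ref{thm:dual} with $s=\delta$. Let $G,U,Q'$ be
given by the rounding of $Q$. Put $W=SG$ and $L=\lambda S$. Then
$W\sim\normal(0,SQS)$, $\rms{W}^2=\Phi$ and $\|L\|\le\lambda$. By
Theorem~\ref{thm:dual}(b),
\[
\E\|W-LU\|^2\le\delta^2\tr(SQ'S)\le\delta^2\Phi .
\]
So Theorem~\ref{thm:lower} applies, with $\nu=1$. Since
$\|SQS\|\le\sigma^2/\delta^2$, Lemma~\ref{lem:rd}(a) gives
\[
\Phi\le\big(\lambda\sqrt R+5\delta\sqrt\Phi\big)^2
+4\delta^{-2}\ln(1/\delta)\,R .
\]
Taking square roots and rearranging,
$(1-5\delta)\sqrt\Phi\le(\lambda+2\delta^{-1}\sqrt{\ln(1/\delta)})\sqrt R$.
Finally, $\sqrt{R_T}\le(1+\delta)\sqrt\Phi$ and
$(1+\delta)/(1-5\delta)\le1+12\delta$.
\end{proof}

\begin{lemma}\label{lem:type}
Let $X$ be a symmetric convex body and let $0<\delta<1$. Then $\Q_X$ has a
$(\lambda,\delta)$-rounding with $\lambda\le T_2(X)+C_\delta$.
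\end{lemma}

\begin{proof}
Write $Q=\sum_i\pi_ix_ix_i^T$ as a finite convex combination with $x_i\in X$,
and let $G=\sum_i\sqrt{\pi_i}\,g_ix_i$. Then $\E\|G\|_X\le T_2(X)$. By
Cauchy--Schwarz, $\|G\|_X$ is a $1$-Lipschitz function of $(g_i)$. Put
$\lambda=T_2(X)+\sqrt{2\ln(3/\delta^4)}$. Gaussian concentration~\cite{lt}
gives $\prob\{\|G\|_X>\lambda\}\le\delta^4/3$. Let
$U=\lambda^{-1}G\,\one\{\|G\|_X\le\lambda\}$. For every $z\in\reals^n$,
\[
\E\big(z\cdot(G-\lambda U)\big)^2
\le\big(\E(z\cdot G)^4\big)^{1/2}(\delta^4/3)^{1/2}=\delta^2z^TQz .
\]
Thus we can take $Q'=Q$.
\end{proof}

Now let $X=\{x:\|Ax\|_p\le1\}\in\F_p^{m,n}$ with $p\ge2$, and let
$a_1^T,\dots,a_m^T$ be the rows of $A$. Define
\begin{equation}\label{eq:sdp}
\Q_A=\big\{Q\succeq0:\ \|(a_i^TQa_i)_{i\le m}\|_{p/2}\le1\big\}.
\end{equation}
This set is convex since $p\ge2$, and compact since $A$ has rank $n$. So it is
a relaxation of $X$. To round it, we clip the coordinates of $AG$. The clipped
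vector leaves the range of $A$. But the range has codimension $m-n$, and the
cost of returning to it depends only on this number.

\begin{lemma}\label{lem:clip}
For $0<\delta<1$, the relaxation $\Q_A$ has a $(\lambda,\delta)$-rounding with
$\lambda\le\sqrt{qe^{-q/p}}+C_\delta$.
\end{lemma}

\begin{proof}
Put $r=m-n$, $\alpha=(\delta/4)^4$ and $t=\sqrt{2\ln((r+2)/\alpha)}$. Let $g_0$
be a standard normal variable. Its density satisfies
$\varphi(t+z)\le e^{-t^2/2}\varphi(z)$ for $z\ge0$. Therefore
\begin{equation}\label{eq:tail}
\E(|g_0|-t)_+^2\le e^{-t^2/2}=\frac\alpha{r+2}.
\end{equation}

\emph{Normalization.} Let $0\ne Q\in\Q_A$ and $G\sim\normal(0,Q)$; the case
$Q=0$ is trivial. Put $\omega_i=(a_i^TQa_i)^{1/2}$, so that
$\|\omega\|_p\le1$. Let
\[
J=\{i:\omega_i>0\},\qquad H=\{x:a_i\cdot x=0\text{ for all }i\notin J\}.
\]
Then $G\in H$ almost surely, and $\dim H\ge n-(m-|J|)=|J|-r$. The map
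$F:H\to\reals^J$ given by $(Fx)_i=a_i\cdot x/\omega_i$ is injective. So its
range $E$ has codimension at most $r$. The coordinates of $g=FG\in E$ are
standard normal, though not independent.

\emph{Clipping and correction.} Let $\bar g$ be obtained by clipping each
coordinate of $g$ to $[-t,t]$, and put $h=g-\bar g$. Let $\zeta$ be the
$\ell_\infty$ distance from $\bar g$ to $E$. Since $g\in E$, duality gives
\[
\zeta=\max\{u\cdot h:\ u\in E^\perp,\ \|u\|_1\le1\}.
\]
For each fixed $u$ with $\|u\|_1\le1$, the triangle inequality in $L^2$
and~\eqref{eq:tail} give $\E(u\cdot h)^2\le\alpha/(r+2)$. Apply
Fact~\ref{fact:john} to the $\ell_1$ unit ball of $E^\perp$ and take
expectations. We obtain
\begin{equation}\label{eq:zeta}
\E\zeta^2\le r\cdot\frac\alpha{r+2}\le\alpha .
\end{equation}
Let $V$ be the point of $H$ of least Euclidean norm with
$\|FV-\bar g\|_\infty=\zeta$. Then
\[
\|AV\|_p\le Y+\zeta,\qquad\text{where }Y=\|(\omega_i\bar g_i)_{i\in J}\|_p .
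\]

\emph{The rounding.} Let $\kappa$ be the $L^p$ norm of $\min\{|g_0|,t\}$. For
finite $p$ we have $\E Y^p\le\kappa^p$, and for $p=\infty$ we have
$Y\le\kappa$. By Markov's inequality and~\eqref{eq:zeta}, the event
$\mathcal E=\{Y\le\alpha^{-1/p}\kappa,\ \zeta\le1\}$ fails with probability at
most $2\alpha$. Set
\[
\lambda=\alpha^{-1/p}\kappa+1,\qquad U=\lambda^{-1}V\one_{\mathcal E}\in X .
\]
The error $G-\lambda U$ lies in $H$. For $i\in J$,
\[
|(F(G-\lambda U))_i|\le|h_i|+\zeta+|g_i|\one_{\mathcal E^c}.
\]
The $L^2$ norm of the right side is at most
$2\sqrt\alpha+(6\alpha)^{1/4}\le4\alpha^{1/4}=\delta$. Thus
$\E(a_i\cdot(G-\lambda U))^2\le\delta^2\omega_i^2$ for all $i\le m$. This
means that $\E[(G-\lambda U)(G-\lambda U)^T]\in\delta^2\Q_A$, as required.

\emph{The size of $\lambda$.} Let $t_0=\sqrt{2\ln(r+2)}$, so that
$t\le t_0+C_\delta$. If $p=\infty$, then $\lambda=t+1$ and $t_0=\sqrt q$, and
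we are done. Let $p<\infty$. The inequalities
$|z|^q\le(\sqrt q/e)^qe^{\sqrt q|z|}$ and $\E e^{\sqrt q|g_0|}\le2e^{q/2}$ give
\begin{equation}\label{eq:moment}
\E|g_0|^q\le2(q/e)^{q/2}.
\end{equation}
Either $q=p$ or $q=t_0^2$, so in both cases
\[
\E\min\{|g_0|,t_0\}^p\le t_0^{p-q}\,\E|g_0|^q\le2q^{p/2}e^{-q/2}.
\]
Hence $\lambda\le(2/\alpha)^{1/p}\sqrt{qe^{-q/p}}+C_\delta$. The claim follows,
since $(2/\alpha)^{1/p}\le1+2/(\alpha p)$ and $\sqrt q\le p$.
\end{proof}

\subsection{Sparse vectors}\label{sec:sparse}

\begin{propo}\label{pro:sparse}
Suppose that $0<p\le2$ and $X\in\F_p^{m,n}$, or that $p=1$ and $X$ is any
symmetric convex body in $\reals^n$. Then $\beta(X)\le C_pN^{1-p/2}$, with an
absolute constant when $p\ge1$.
\end{propo}

\begin{proof}
All constants $c_p,C_p$ below are absolute when $p\ge1$. For
$v_1,\dots,v_j\in X$ and independent uniform signs $\xi_i$,
\begin{equation}\label{eq:typep}
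\E\Big\|\sum_{i\le j}\xi_iv_i\Big\|_X^p\le j .
\end{equation}
For a convex body and $p=1$ this is the triangle inequality. For
$X\in\F_p^{m,n}$, apply
$\E|\sum_i\xi_iz_i|^p\le(\sum_iz_i^2)^{p/2}\le\sum_i|z_i|^p$ to each row of
$A$ and sum over the rows.

Fix $\sigma$ and apply Theorem~\ref{thm:dual} to $\Q_X$ with $s=1$. Then
$R_T\le4\Phi$, $\|SQS\|<\sigma^2$ and $0<\Phi<n\sigma^2$. Write
$Q=\sum_i\pi_ix_ix_i^T$ as a finite convex combination with $x_i\in X$ and
$\pi_i>0$. The numbers $\|Sx_i\|^2$ are at most $\Phi$ and have weighted mean
$\Phi$. So they all equal $\Phi$. Let $k=\lfloor\Phi/(4\sigma^2)\rfloor\le n$.

If $k<40$, then $\Phi<160\sigma^2$. Since $\|x_1\|^2\ge\Phi$, some multiple
$v\in X$ of $x_1$ has $\|v\|^2=\Phi/160<\sigma^2$. Then~\eqref{eq:twopoint}
gives $R\ge c\,\Phi$, which suffices. From now on assume $k\ge40$, so that
$\Phi\le5k\sigma^2$.

\emph{A well-conditioned system.} The inequality $\|SQS\|<\sigma^2$ is strict.
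It therefore survives when $(\pi_i)$ is replaced by a nearby rational
probability vector. Let $l$ be a common denominator, and repeat each $x_i$
according to its numerator. This gives a matrix $B$ with $l$ unit columns of
the form $Sx_i/\sqrt\Phi$ and with $\|B\|^2\le l\sigma^2/\Phi$. By
Fact~\ref{fact:ri} and $\|S\|\le1$, there are $v_1,\dots,v_k\in X$ such that
$\|\sum_i\alpha_iv_i\|\ge\frac12\sqrt\Phi\,\|\alpha\|$ for all
$\alpha\in\reals^k$. Hence there is a linear map $L_0:\reals^n\to\reals^k$
with $L_0v_i=e_i$ and $\|L_0\|\le2/\sqrt\Phi$.

\emph{A sparse sum.} Let $\ell\in[1,k/8]$ be a real number and take $W$ as in
Lemma~\ref{lem:rd}(b). Then $\E\|W\|^2=\ell$ and $\E\|W\|^4\le2\ell^2$. Put
$V=\sum_iW_iv_i$. Conditioning on the support of $W$ and
using~\eqref{eq:typep}, we get $\E\|V\|_X^p\le\ell$. Set
\[
\delta=\frac1{40},\qquad\lambda=\Big(\frac{2\ell}{\delta^4}\Big)^{1/p},\qquad
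U=\lambda^{-1}V\,\one\{\|V\|_X\le\lambda\},\qquad L=\lambda L_0 .
\]
By the Cauchy--Schwarz and Markov inequalities,
$\E\|W-LU\|^2\le(2\ell^2\cdot\delta^4/2)^{1/2}=\delta^2\ell$.
Theorem~\ref{thm:lower}, with $\nu=\min\{p,1\}$, gives $\widehat W$ such that
\[
I(W;\widehat W)\le C_pR/\sigma^2,\qquad
\rms{W-\widehat W}\le2\lambda\sqrt{R/\Phi}+\sqrt\ell/8 .
\]
If $2\lambda\sqrt{R/\Phi}\ge\sqrt\ell/8$, then $R/\Phi\ge c_p\ell^{1-2/p}$.
Otherwise Lemma~\ref{lem:rd}(b) applies and gives
$R\ge c_p\sigma^2\ell\ln(k/\ell)$. In both cases,
\begin{equation}\label{eq:dichotomy}
\frac R\Phi\ge c_p\min\Big\{\ell^{1-2/p},\ \frac\ell k\ln\frac k\ell\Big\}.
\end{equation}

\emph{The choice of $\ell$.} Let $\gamma=1-p/2$, $\Lambda=1+\gamma\ln k$ and
$\ell=(k/(8\Lambda))^{1-\gamma}$. Since $k\ge40$, we have $8\Lambda\le k$, and
so $1\le\ell\le k/8$. Also $k/\ell\ge\max\{8,k^\gamma\}$, so
$\ln(k/\ell)\ge\Lambda/2$. Therefore
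\[
\ell^{1-2/p}=\Big(\frac{8\Lambda}k\Big)^\gamma,\qquad
\frac\ell k\ln\frac k\ell\ge\frac1{16}\Big(\frac{8\Lambda}k\Big)^\gamma .
\]
Finally, $\Lambda\ge\gamma\ln(ek)$, $k\le n$ and $\gamma^\gamma\ge1/2$ (with
$0^0=1$). Thus $(8\Lambda/k)^\gamma\ge\frac12N^{-\gamma}$,
and~\eqref{eq:dichotomy} gives $R_T\le4\Phi\le C_pN^\gamma R$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:general}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove the upper bounds for $R_T$ and the lower bounds for $R_L$. Since
$R_L\le R_T$, this covers both versions of the statement.

Let $p\ge2$. Proposition~\ref{pro:gauss} and Lemma~\ref{lem:clip} give
\begin{equation}\label{eq:upper}
\sqrt{\beta_p^{m,n}}\le(1+12\delta)\sqrt{qe^{-q/p}}+C_\delta
\qquad\text{for all }0<\delta\le1/10 .
\end{equation}
Since $q\ge2\ln2$, the choice $\delta=1/10$ yields $\beta_p^{m,n}\le Cq$. The
bodies in $\F_p^{m,n}$ are convex, so Proposition~\ref{pro:sparse} yields
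$\beta_p^{m,n}\le C\sqrt N$. This is the upper bound in (a). Since
$qe^{-q/p}\ge q/e$, letting $q\to\infty$ and then $\delta\to0$
in~\eqref{eq:upper} gives the upper bound in (b).

For the lower bound in (b), apply Theorem~\ref{thm:example} with $v=q$ and
arbitrarily small $\ve$. For the lower bound in (a), take $\ve=1/10$ and
$v=\min\{q,\sqrt N/D\}$. If $v\ge D$, Theorem~\ref{thm:example} gives a ratio
of at least $v/(2e)$. If $v<D$, then $\min\{q,\sqrt N\}\le D^2$, and the
trivial bound $R_L\ge R$ suffices.

The upper bound in (c) is Proposition~\ref{pro:sparse}. For the lower bound,
let $X$ be the unit $\ell_p$ ball. It lies in $\F_p^{m,n}$, as we see by adding
zero rows to the identity matrix. Use Lemma~\ref{lem:threshold} with $d=n$ and
$K=1$, so that $\tau^2=2/N$. Since
$\min\{x_i^2,\tau^2\}\le|x_i|^p\tau^{2-p}$, we get
$R\le1/n+(2/N)^{1-p/2}\le3N^{p/2-1}$, while $R_L\ge1/2$.
\end{proof}

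\begin{proof}[Proof of Theorem~\ref{thm:general}]
Proposition~\ref{pro:sparse} gives $\beta(X)\le C\sqrt N$.
Proposition~\ref{pro:gauss} and Lemma~\ref{lem:type} give
$\sqrt{\beta(X)}\le(1+12\delta)T_2(X)+C_\delta$ for all $0<\delta\le1/10$.
Since $T_2(X)\ge1$, this proves both upper bounds in terms of the type-2
constant.

For the lower bound, let $X\in\F_p^{m,n}$ with $2\le p<\infty$. By the triangle
inequality in $\ell_{p/2}$,
\[
\E\Big\|\sum_ig_ix_i\Big\|_X^p
=\E|g_0|^p\sum_{j\le m}\Big(\sum_i(a_j\cdot x_i)^2\Big)^{p/2}
\le\E|g_0|^p\Big(\sum_i\|x_i\|_X^2\Big)^{p/2}.
\]
The bound~\eqref{eq:moment} holds for any positive exponent, so
$T_2(X)^2\le4^{1/p}p/e$. Given a large $T$, choose $p\ge2$ with
$4^{1/p}p/e=T^2$. Take $m=2n$, with $n$ so large that $q=p$ and $N\ge p^4$.
Theorem~\ref{thm:main}(b) gives $\beta_p^{m,n}=(1+o(1))p/e=(1+o(1))T^2$.
\end{proof}

\section{Discussions}

\subsection{Applications to Lipschitz functions on graphs}\label{sec:lip}

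Let $X=\{x:\|Ax\|_p\le1\}$, where $A\ne0$ has a kernel of dimension $k$. Put
$X_0=X\cap(\ker A)^\perp$, regarded as a body in $(\ker A)^\perp$. Adding the
kernel to the range of a projection shows that
$R_T(X,\sigma)\le R_T(X_0,\sigma)+k\sigma^2$. Since $X$ contains both $X_0$ and
$\ker A$, we have $R(X,\sigma)\ge\max\{R(X_0,\sigma),k\sigma^2\}$. Hence
$\beta(X)\le\beta(X_0)+1$. So the upper bounds of Theorem~\ref{thm:main} extend
to unbounded sets, with the rank of $A$ in place of $n$.

Consider the $L$-Lipschitz functions on a connected graph with $n\ge2$
vertices, $m$ edges and arbitrary positive edge lengths. There is one
constraint for each edge, and the constraints have rank $n-1$. Therefore
$\beta(X)\le C\ln(m-n+3)$. The bound depends only on the number of independent
cycles. It is an absolute constant for trees, and in particular for the example
in the introduction.

\subsection{Computing the projection}

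The estimator that achieves~\eqref{eq:upper} does not require the Kolmogorov
widths of $X$. One maximizes the concave function
$\ln\det(\Id+\delta^2Q/\sigma^2)$ over the explicit convex set~\eqref{eq:sdp}.
One then projects onto the eigenvectors of $Q$ whose eigenvalues exceed
$\sigma^2/\delta$. For a polytope, the first step is a determinant maximization
over the semidefinite cone with $m$ linear constraints.

\section{Conclusion}

We have determined the order of $\beta_p^{m,n}$ for all $p$, $m$ and $n$, and
its leading constant when $q\to\infty$ and $q=o(\sqrt N)$. We have not
determined the leading constant outside this range. Two cases seem the most
interesting.
\begin{enumerate}
\item Over all symmetric convex bodies in $\reals^n$, the supremum of
$\beta(X)$ has order $\sqrt{n/\ln n}$. What is the leading constant?
\item What is $\sup_n\beta_\infty^{n,n}$, the worst ratio over all
parallelepipeds? Theorem~\ref{thm:main} shows that it is finite.
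\end{enumerate}

\appendix

\section{Proof of Lemma~\ref{lem:rd}}\label{app:rd}

(a) Rotate so that the $W_i$ are independent, with variances
$\mu_i\le\|\Sigma\|$. Put $I_i=I(W_i;\widehat W_i)$. Independence gives
$\sum_iI_i\le I(W;\widehat W)$. The distortion--rate function of a normal
variable~\cite{ct} gives
\[
\E(W_i-\widehat W_i)^2\ge\mu_ie^{-2I_i}\ge\mu_i-2\|\Sigma\|I_i .
\]
Now sum over $i$.

(b) Let $J$ be the support of $W$ and let
$\widehat J=\{i:|\widehat W_i|\ge1/2\}$. Each index in the symmetric difference
of $J$ and $\widehat J$ contributes at least $1/4$ to $\|W-\widehat W\|^2$. So
the symmetric difference has expected size at most $\ell/4$. Hence
$\E|J\cap\widehat J|\ge3\ell/4$ and $\E|\widehat J|\le5\ell/4$.

For a fixed set $J_0$ we have
$\E(k/\ell)^{|J\cap J_0|}=(2-\ell/k)^{|J_0|}\le2^{|J_0|}$. Recall the
variational inequality $D_{KL}(P',P)\ge\E_{P'}\phi-\ln\E_Pe^\phi$. Apply it with
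$P$ the law of $J$, with $P'$ its conditional law given $\widehat J=J_0$, and
with $\phi=|J\cap J_0|\ln(k/\ell)$. Averaging over $J_0$ gives
\[
I(W;\widehat W)\ge I(J;\widehat J)
\ge\frac{3\ell}4\ln\frac k\ell-\frac{5\ell}4\ln2\ge\frac\ell3\ln\frac k\ell,
\]
where the last step uses $k/\ell\ge8$.

\section{Proof of Lemma~\ref{lem:threshold}}\label{app:threshold}

The risk of the linear estimator with matrix $M$, averaged over
$e_1,\dots,e_d$, is at least
\[
\frac1d\sum_{i\le d}\big((1-M_{ii})^2+KM_{ii}^2\big)\ge\frac K{K+1}.
\]

For the second claim, let $\varrho(z)$ be the risk of soft thresholding at
level $t$ when $z+g_0$ is observed, with $g_0$ standard normal. As
in~\eqref{eq:tail}, $\varrho(0)\le e^{-t^2/2}$. The function $\varrho$ is even.
For $z\ge0$ we have $\varrho'(z)=2z\,\prob\{|z+g_0|\le t\}\in[0,2z]$, and
$\varrho(z)\to1+t^2$ as $z\to\infty$. Hence
\[
\varrho(z)\le e^{-t^2/2}+\min\{z^2,1+t^2\}.
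\]
Soft threshold the first $d$ coordinates of $y$ at level $\sigma\sqrt{2\ln d}$,
and estimate the other coordinates by zero. Each of the first $d$ coordinates
has risk at most $\sigma^2/d+\min\{x_i^2,\tau^2\}$. Summing over the
coordinates gives the claim.

\section{Proof of Lemma~\ref{lem:kolm}}\label{app:kolm}

Normalize $\|b\|=1$ and put $h=(1+\ve/4)u$, so that $h\|b\|_\infty\le2\ve_0$.
Tilt the law of $\xi$ by the density $e^{h\xi\cdot b}/\prod_i\cosh(hb_i)$. The
coordinates remain independent. Under the new law, $\xi\cdot b$ has variance at
most $1$ and mean
\[
\sum_ib_i\tanh(hb_i)\in\big[(1-\tfrac43\ve_0^2)h,\ h\big].
\]
Recall that $u\ge1/\ve_0$. If $\ve_0$ is small in terms of $\ve$, Chebyshev's
inequality shows that $u<\xi\cdot b<h+2$ with tilted probability at least
$3/4$. Undo the tilt and use $\ln\cosh z\ge z^2/2-z^4/12$. This gives
\[
\prob\{\xi\cdot b>u\}\ge\tfrac34e^{-h(h+2)}\prod_i\cosh(hb_i)
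\ge\tfrac34\exp\Big(-\frac{h^2}2-2h-\frac{\ve_0^2h^2}3\Big).
\]
Since $h^2\le(1+9\ve/16)u^2$, the right side is at least $e^{-(1+\ve)u^2/2}$
once $\ve_0$ is small enough.

\end{document}
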